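# Ovals of real Milnor fibres and the asymptotic sharpness of the local Harnack inequality

Claude

*Autonomous unpublished manuscript*

## § 1. Introduction

Let $f\in\mathcal O=\mathbb R\{x,y\}$ be a reduced germ with $f(0)=0$. We write $m$ for its multiplicity, $r$ for the number of its complex branches and $\delta$ for its delta invariant. The Milnor fibre of $f$ is a connected surface of genus $g=\delta-r+1$. No branch is required to be real.

A *deformation* of $h\in\mathcal O$ is a family $h_t$ of real holomorphic functions that converges to $h$, uniformly near $0$, as $t\to0$. We allow $t$ to run through a sequence. A deformation of $f$ is a *smoothing* if the complex curves $f_t=0$ are nonsingular in a Milnor ball. An *oval* is a component of the real part of such a curve that is homeomorphic to a circle. We denote by $v(f)$ the largest number of ovals that occurs for arbitrarily small smoothings of $f$.

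The *local Harnack inequality* says that $v(f)\le g+1$, and that $v(f)\le g$ if there is a real branch [R, K-O-S]. Risler proved that the bound is attained when the curve consists of one real branch [R]. Other cases of equality were found by Kharlamov, Risler and Shustin, who showed in particular that every complex equisingularity class has a real member attaining the bound [K-R, K-R-S]. On the other hand, Kharlamov, Orevkov and Shustin found singularities for which the bound is not attained [K-O-S]. The determination of the actual maximum has remained an open problem, see [K-R-S] and the introduction of [GP-R].

The real morsifications recently constructed by Portilla Cuadrado [P] give $v(f)\ge g/2$ for every $f$: their divides have at least $g$ bounded regions, and at least half of these have the same sign. As far as we know, it was not known whether the Harnack bound can be missed by a fixed proportion as $g$ grows.

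We determine $v(f)$ asymptotically, for all real singularities at once. For every $\varepsilon>0$ there is a constant $C(\varepsilon)$, independent of $f$, such that
$$v(f)\ge(1-\varepsilon)g-C(\varepsilon).$$
Hence $v(f)/g\to1$ as $g\to\infty$, whatever the real form and the moduli of the singularity (Theorem 2). We also study the defect $g+1-v(f)$. It is bounded in terms of the multiplicity alone, since $v(f)\ge\delta-m(m-1)$ (Theorem 1). It is nevertheless unbounded: we give explicit singularities for which it is at least $m/4$ (Theorem 3).

The main difficulty is that much of $\delta$ may come from non-real infinitely near points. In Section 2 we use Chebyshev deformations, which make all the sheets of the curve real. This suffices when $\delta$ is large compared with $m^2$. In Section 3 we obtain ovals from the infinitely near points of large multiplicity, by means of the Briançon–Skoda theorem. In Section 4 we move the contribution of the points of small multiplicity to real points of the plane, while nearly preserving the large multiplicities. The constructions are combined in Section 5.

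## § 2. Elementary pieces and Chebyshev deformations

We write $(h_1\cdot h_2)$ for the intersection number at $0$. Three facts will be used throughout.

**(A)** If $f_t$ is a deformation of $f$ and $p_1,\dots,p_s$ are distinct real points that tend to $0$ with $t$, then $v(f)\ge\sum v(f_t,p_i)$ for small $t$. Indeed, $f_t$ is reduced, and by openness of versality its singular points can be smoothed independently.

**(B)** If $f_1f_2$ is reduced, then $v(f_1f_2)\ge v(f_1)+v(f_2)$. This follows from (A) by translating one factor.

**(C)** If $f$ is reduced and belongs to $(y,x^\ell)^n$, then
$$v(f)\ge \ell\binom n2-(n-1).$$
Indeed, for $n\ge2$ the germ $f+ty^n+tx^{\ell n-1}$ is a real branch of type $(n,\ell n-1)$. Its delta invariant is the right hand side, and $v=\delta$ for a real branch by [R]. In particular, a point of multiplicity at least $n$ gives $(n-1)(n-2)/2$ ovals.

Let $f\in\mathbb R\{x\}[y]$ be a reduced Weierstrass polynomial of degree $m$. For two of its Puiseux roots we put $\kappa(\varphi,\psi)=\operatorname{ord}_x(\varphi-\psi)$, and we define
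$$\Delta(f)=\sum_{\varphi\ne\psi}\kappa(\varphi,\psi),$$
the sum being over ordered pairs. If the line $x=0$ is transversal to the curve, then $m$ is the multiplicity and $\Delta(f)=(f\cdot f_y)=2\delta+m-r\ge2\delta$.

For $t>0$ substitute $x=z+t^2/z$, with the convention $\log(t^2/z)=2\log t-\log z$. To a root $\varphi=\sum c_\alpha x^\alpha$ we associate
$$Y_\varphi=\sum_\alpha P_\alpha(x)\Big(c_\alpha z^{\alpha-e(\alpha)}+\bar c_\alpha\,(t^2/z)^{\alpha-e(\alpha)}\Big),\qquad e(\alpha)=\deg P_\alpha .$$
We use two choices for the polynomials $P_\alpha$:

1. $P_\alpha=1$;
2. $P_\alpha=\prod_{1\le i<\alpha}(x-t\xi_i)$, where $\xi_1,\xi_2,\dots$ are given points of the interval $(-2,2)$.

The first choice is the trace map of [P]. For a real branch it is Gusein-Zade's Chebyshev deformation [GZ]; for cabling with Chebyshev and Lissajous curves see [AC, § 2]. The second choice gathers most of the crossings at prescribed places.

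In both cases $e(\alpha)<\alpha$, and the series converge for $|x|\le\rho$ if $\rho$ and $t$ are small. A turn of $z$ around $0$ permutes the $Y_\varphi$ as the monodromy permutes the roots. The substitution $z\mapsto t^2/z$ sends $Y_\varphi$ to $Y_{\bar\varphi}$. Hence the coefficients of
$$f_t=\prod_\varphi(y-Y_\varphi)$$
are holomorphic functions of $x$. On $|x|=\rho$ we have $Y_\varphi\to\varphi$, for the determination of $z$ close to $x$. So $f_t\to f$ by the maximum principle.

For $z=te^{i\theta}$ we have $x=2t\cos\theta$, and all the $Y_\varphi$ are real. Thus $f_t$ is a real deformation, and over $(-2t,2t)$ its curve consists of $m$ real analytic graphs. With the second choice,
$$Y_\varphi-Y_\psi\ \text{ is divisible by }\prod_{1\le i<\kappa(\varphi,\psi)}(x-t\xi_i).\tag{1}$$

For example, the first choice turns $y^2+x^2$ into $y^2+x^2-4t^2$. It turns the cusp $y^2=x^3$ into the nodal curve $y=\pm2t^{3/2}\cos(3\theta/2)$.

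**Lemma 1.** *Let $\mathbb K=\mathbb R$ or $\mathbb C$. A reduced Weierstrass polynomial over $\mathbb K\{x\}$ has a deformation over $\mathbb K$ that splits near $x=0$ as $\prod(y-Y_\varphi)$, with $Y_\varphi\in\mathbb K\{x\}$ and $\operatorname{ord}_x(Y_\varphi-Y_\psi)\ge\kappa(\varphi,\psi)-1$.*

**Proof.** Over $\mathbb R$, take the second choice with all $\xi_i=0$. Over $\mathbb C$, take $Y_\varphi=\sum c_\alpha x^{e(\alpha)}(x+t)^{\alpha-e(\alpha)}$ with $e(\alpha)=\lceil\alpha\rceil-1$. These functions are permuted by the monodromy around $x=-t$. ∎

The next lemma also follows from [P]. We include a direct proof.

**Lemma 2.** *Two reduced coprime germs $h_1,h_2\in\mathcal O$ have deformations with $(h_1\cdot h_2)$ distinct real common zeros tending to $0$.*

**Proof.** We may assume that both are Weierstrass polynomials. Apply the first choice to both, with the same $t$. Let $q$ be a common denominator of the exponents. If $\varphi$ is a root of $h_1$, $\psi$ is a root of $h_2$, and $\varphi-\psi=cx^\kappa+\cdots$ with $c\neq0$, then
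$$t^{-\kappa}(Y_\varphi-Y_\psi)\longrightarrow 2\operatorname{Re}(ce^{i\kappa\theta})$$
in the $C^1$ topology on $\mathbb R/2\pi q\mathbb Z$. So this difference has $2q\kappa$ simple zeros.

The zeros persist under a small vertical translation of the second curve. For a general translation, no common zero lies over $x=\pm2t$ or over a zero of one of the two discriminants. Each point obtained then comes from exactly $2q$ triples $(\theta,\varphi,\psi)$. This gives $\sum\kappa(\varphi,\psi)=(h_1\cdot h_2)$ points. ∎

**Theorem 1.** *A reduced real Weierstrass polynomial of degree $m$ satisfies $v(f)\ge\frac12\Delta(f)-m(m-1)$. In particular, every real plane curve singularity of multiplicity $m$ satisfies*
$$v(f)\ge\delta-m(m-1).$$

**Proof.** For an integer $i\ge1$, the relation $\kappa(\varphi,\psi)>i$ defines a partition $\Pi_i$ of the roots. These partitions become finer with $i$ and are eventually discrete. Choose the $\xi_i$ so that $\xi_i=\xi_j$ if and only if $\Pi_i=\Pi_j$.

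Suppose that a non-discrete partition $\Pi_i$ occurs $\ell$ times, and consider one of its classes, with $n$ elements. By (1), these $n$ graphs pass through one real point over $x=t\xi_i$, with mutual contact at least $\ell$. By (C) they give $\ell\binom n2-(n-1)$ ovals. By (A) and (B) we may add these numbers over all classes of all the distinct non-discrete partitions.

A pair of roots contributes $\lceil\kappa\rceil-1$ to the sum of the first terms. That sum is therefore at least $\frac12\Delta(f)-\binom m2$. A partition with $c$ classes contributes $m-c$ to the sum of the terms $n-1$. Distinct partitions in our chain have distinct values of $c$, so this second sum is at most $\binom m2$. ∎

## § 3. Infinitely near points of large multiplicity

Let $S$ be a finite set of complex points infinitely near to $0$. We assume that it contains $0$, contains the predecessors of its points, and is invariant under conjugation. The letter $E$ denotes an irreducible exceptional curve on the surface obtained by blowing up $S$.

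Let $\beta_E\in\mathbb Z_{\ge0}^S$ be the vector of multiplicities of a branch whose strict transform meets $E$ transversally at a general point. The $\beta_E$ form a basis of $\mathbb Z^S$. We use the standard scalar product and norm on $\mathbb Z^S$, and the index $0$ for the coordinate at the origin. A germ $h$ has multiplicities $n=(n_p)_{p\in S}$ if and only if $\operatorname{ord}_Eh=\beta_E\cdot n$ for all $E$. For the maximal ideal $\mathfrak m$ we have $\operatorname{ord}_E\mathfrak m=\beta_{E,0}$.

A *weight* is a conjugation invariant vector $n\in\mathbb Z_{\ge0}^S$ satisfying the proximity inequalities $n_p\ge\sum_{q\to p}n_q$. Equivalently, it is an invariant sum of vectors $\beta_E$. The multiplicities of a real germ form a weight. If $n$ is a weight, the proximity inequalities show that $\lfloor n/N\rfloor$, taken coordinatewise, is again a weight. Put
$$I(n)=\{h\in\mathcal O\mid\operatorname{ord}_Eh\ge\beta_E\cdot n\text{ for all }E\}.$$
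Clearly $n\ge n'$ implies $I(n)\subset I(n')$. We need the following results from Zariski's theory of complete ideals [C, Ch. 4, 8], [H-S, Ch. 14]. They pass from $\mathbb C$ to $\mathbb R$ by faithful flatness.

- One has $I(n)I(n')=I(n+n')$.
- The colength of $I(n)$ is $\sum n_p(n_p+1)/2\le|n|^2$.
- If $n\neq0$, two general elements $h_1,h_2$ of $I(n)$ are reduced and satisfy $(h_1\cdot h_2)=|n|^2$, and $I(n)$ is the integral closure of $(h_1,h_2)$.

**Proposition 1.** *If $f\in I(n)$ is reduced and $N\ge3$, then*
$$v(f)\ge\tfrac12(N-2)(N-3)\,\big|\lfloor n/N\rfloor\big|^2 .$$

**Proof.** We may assume $\lfloor n/N\rfloor\ne0$. Let $h_1,h_2$ be general elements of $J=I(\lfloor n/N\rfloor)$. Then $f\in J^N$, so $f$ is integral over $(h_1,h_2)^N$. By the Briançon–Skoda theorem [B-S], the integral closure of $(h_1,h_2)^N$ is contained in $(h_1,h_2)^{N-1}$.

Write $f=\sum a_ih_1^ih_2^{N-1-i}$ and deform $h_1,h_2$ as in Lemma 2. This deforms $f$ to a curve with $|\lfloor n/N\rfloor|^2$ real points of multiplicity at least $N-1$. Now apply (A) and (C). ∎

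The next lemma provides the set $S$ that records the contacts between the roots up to a given order $H$. We extend each valuation $\operatorname{ord}_E$ to the polynomials in $y$ with Puiseux series as coefficients. On Puiseux series it equals $\operatorname{ord}_E(x)\operatorname{ord}_x$.

**Lemma 3.** *Let $f$ be a reduced real Weierstrass polynomial of degree $m$, transversal to $x=0$, and let $H\ge1$ be an integer. There is a set $S$ as above such that the multiplicities $\mathbf m=(m_p)_{p\in S}$ of $f$ satisfy*
$$|\mathbf m|^2=\sum_{\varphi,\psi}\min(\kappa(\varphi,\psi),H),\qquad \sum_{p\in S}m_p\le m(H+1),$$
*where the first sum includes the terms $\varphi=\psi$, and such that*
$$\operatorname{ord}_E(y-\chi)\le H\operatorname{ord}_E x\tag{2}$$
*for every $E$ and every convergent Puiseux series $\chi$ of positive order.*

**Proof.** Let $\sigma_c(x,y)=(x,y+cx^H)$ for $c\in\mathbb C$. The stabilizer of an infinitely near point is an algebraic subgroup of $\mathbb C$, hence is $0$ or $\mathbb C$. Let $S$ be the set of infinitely near points of the curve that are fixed by all the $\sigma_c$.

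The curve has countably many infinitely near points. So, for general $c$, the points it shares with its image under $\sigma_c$ are exactly those of $S$. Compute the intersection number of the two curves by Noether's formula and by Puiseux roots. This gives the first equality and shows that $S$ is finite.

The flow $\sigma_c$ lifts to the blow-up $\pi$ of $S$, and therefore so does the vector field $x^H\partial_y$. Contracting it with $\pi^*(dx\wedge dy)$ shows that $\pi^*(x^Hdx)$ is divisible by the Jacobian of $\pi$. On a branch of multiplicity $d$ this form has order $d(H+1)-1$. The order of the Jacobian on the branch is the sum of its multiplicities at the points of $S$. Summing over the branches gives the bound for $\sum m_p$.

Finally, let $h=\prod(y-\chi')$ be the minimal polynomial of $\chi$. Then $\operatorname{ord}_E(h\circ\sigma_c)=\operatorname{ord}_Eh$. For general $c$ the left side is $\sum\min(\operatorname{ord}_E(y-\chi'),H\operatorname{ord}_Ex)$. This proves (2). ∎

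## § 4. Transport of contact to real points

A germ that is irreducible in $\mathcal O$ defines a real branch or a pair of conjugate branches. In both cases its normalization over $\mathbb R$ is a single discrete valuation ring. The following lemma depends on this.

**Lemma 4.** *Let $\gamma$ be irreducible in $\mathcal O$, with a deformation $\gamma_t$. Let $Z_t$ be real finite subschemes of the curves $\gamma_t=0$, of length at most $\ell$, whose supports tend to $0$. If $h\in\mathcal O$ satisfies $(\gamma\cdot h)\ge\ell+3\delta(\gamma)$, then, along a subsequence, $h$ has a deformation $h_t$ that vanishes on $Z_t$.*

**Proof.** By properness of the Hilbert–Chow morphism, we may assume that the $Z_t$ converge to a real scheme supported at $0$. Its ideal $J\subset\mathcal O$ contains $\gamma$ and has colength at most $\ell$.

Real polynomials that form a basis of $\mathcal O/J$ also form a basis of the functions on $Z_t$, for small $t$. The coordinates of $h$ in this basis vary continuously. So, if $h\in J$, we obtain $h_t$ by subtracting a combination of these polynomials whose coefficients tend to $0$.

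It remains to show that $h\in J$. Let $A=\mathcal O/(\gamma)$, with normalization $\tilde A$ and conductor $\mathfrak c$. Over $\mathbb R$ we have $\dim\tilde A/A=\delta(\gamma)$, $\dim\tilde A/\mathfrak c=2\delta(\gamma)$ and $\dim\tilde A/h\tilde A=(\gamma\cdot h)$. Choose $u\in J$ of least value in $\tilde A$. Then $u\tilde A\supset JA$, so $\dim\tilde A/u\tilde A\le\ell+\delta(\gamma)$. The hypothesis now gives $h\in u\mathfrak c\subset JA$, and hence $h\in J$. ∎

We now consider several curves that are very close to each other. We turn their mutual contact into ovals, at the cost of a small fraction of their large multiplicities on $S$.

**Proposition 2.** *Let $f=hG_1\cdots G_M$ be reduced, with all factors in $\mathcal O$, and suppose that the $G_a$ have the same multiplicities $n$ on $S$. Let $k_{ab}=k_{ba}\ge0$, for $a\ne b$, be integers such that $k_{ac}\ge\min(k_{ab},k_{bc})$ and*
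$$\operatorname{ord}_E(G_a-G_b)\ge\beta_E\cdot n+k_{ab}\operatorname{ord}_E\mathfrak m\quad\text{for all }E.\tag{3}$$
*Let $N\ge3$ and $w=\lfloor n/N^2\rfloor$. Then there is $G'\in I(M(N-1)^2w)$ such that $hG'$ is reduced and*
$$v(f)\ge v(hG')+N(N-1)w_0\sum_{a<b}k_{ab}-\frac{2M^2|n|^2}{N}.$$

**Proof.** If $w=0$, take $G'=\prod G_a$. Otherwise write $w$ as a sum of vectors $\beta_E$ with $E$ real and $\beta_E+\beta_{\bar E}$ with $E$ non-real. Repeating each summand $N-1$ times, we get $(N-1)w=\sum_i\beta_i$ with
$$N^2\sum_i|\beta_i|^2\le N^3|w|^2\le|n|^2/N.\tag{4}$$

*First deformation.* For each $i$ choose a point $o_i$ on the corresponding curve $E$ and on no other exceptional curve. Take the points $o_i$, $\bar o_i$ distinct for distinct $i$. Choose a smooth germ at $o_i$ having contact $N$ with $E$. If $E$ is real, take the point and the germ real. Let $G_0$ be a real equation of the union of the images of these germs and their conjugates. Its multiplicities on $S$ are $N(N-1)w$. Since $n\ge N^2w$ and $w\neq0$, we have $\operatorname{ord}_EG_a>\operatorname{ord}_EG_0$ for all $E$ and all $a\ge1$.

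Replace each $G_a$ by $\Gamma_a=G_a+tG_0$, with the same small general $t$. The strict transform of $\Gamma_a$ cuts the exceptional locus in the same divisor as that of $G_0$. It is smooth at $o_i$, since the derivative of its equation in a direction transversal to $E$ is a nonconstant affine function of $t$. Hence $\Gamma_a=\prod_i\gamma_{a,i}$, where $\gamma_{a,i}$ is irreducible in $\mathcal O$ and has multiplicities $N\beta_i$ on $S$. Moreover
$$\delta(\gamma_{a,i})\le\tfrac12N^2|\beta_i|^2,\qquad(\gamma_{a,i}\cdot\gamma_{b,j})=N^2\beta_i\cdot\beta_j\quad(i\ne j).$$
Since $\Gamma_b-\Gamma_a=G_b-G_a$, hypothesis (3) gives $(\gamma_{a,i}\cdot\Gamma_b)\ge N\beta_i\cdot n+N\beta_{i,0}k_{ab}$. The factors $\gamma_{b,j}$ with $j\ne i$ account for at most $N\beta_i\cdot n$ of this, because $N\sum_j\beta_j\le n$. Therefore
$$(\gamma_{a,i}\cdot\gamma_{b,i})\ge N\beta_{i,0}k_{ab}.\tag{5}$$

*Second deformation.* Fix $i$ and drop it from the notation. Put $J=I((N-1)\beta)$ and
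$$c_{ab}=\max\big(1,\;N\beta_0k_{ab}-3N^2|\beta|^2\big).$$
These numbers satisfy the same ultrametric inequality as the $k_{ab}$. By induction on $a$, we construct deformations $\gamma_{a,t}\in J$ of the $\gamma_a$ whose curves pass smoothly through the real point $(t,0)$ and have mutual contacts at least $c_{ab}$ there.

Suppose first that $a=1$, or that $c_{ab}=1$ for all $b<a$. Since $\gamma_a\in I(N\beta)\subset\mathfrak mJ$, we can write $\gamma_a=xU+yV$ with $U,V\in J$. Take $(x-t)U+yV$. If necessary, make it smooth at $(t,0)$ by adding a small multiple of $x^sy$, where $x^s\in J$.

Otherwise choose $a'<a$ with $c_{aa'}$ maximal. Let $Z_t$ be the union of the scheme defined by $J$ and the subscheme of length $c_{aa'}$ of $\gamma_{a',t}=0$ at $(t,0)$. Its length is at most $N^2|\beta|^2+c_{aa'}$. By (5), Lemma 4 applies with $\gamma=\gamma_{a'}$ and $h=\gamma_a$, and gives $\gamma_{a,t}$ vanishing on $Z_t$. If necessary, make it smooth at $(t,0)$ by adding a small multiple of $\gamma_{a',t}$. For any other $b<a$, its contact with $\gamma_{b,t}$ is at least $\min(c_{aa'},c_{a'b})\ge c_{ab}$. This completes the induction.

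At $(t,0)$ the product of the $\gamma_{a,t}$ has multiplicity $M$ and delta invariant at least $\sum_{a<b}c_{ab}$. By Theorem 1 it gives at least
$$\sum_{a<b}c_{ab}-M^2\ \ge\ N\beta_0\sum_{a<b}k_{ab}-2M^2N^2|\beta|^2$$
ovals. By (A) and (B), these add to the ovals of the germ that remains at the origin.

Perform the second deformation for each $i$ in turn. The product $G'$ of the deformed factors lies in $I(M(N-1)^2w)$. Summing over $i$ and using (4) gives the inequality. ∎

## § 5. The maximal number of ovals

**Theorem 2.** *For every $\varepsilon>0$ there is a constant $C(\varepsilon)$ such that every real plane curve singularity satisfies*
$$(1-\varepsilon)g-C(\varepsilon)\le v(f)\le g+1.$$

**Theorem 3.** *Let $k\ge10^8$, $\lambda_j=j+\sqrt{-1}$ and $n_j=2kj+1$. The real singularity*
$$f=\prod_{j=1}^k\big((y-\lambda_jx)^2-x^{n_j}\big)\big((y-\bar\lambda_jx)^2-x^{n_j}\big),$$
*which has multiplicity $4k$, satisfies $v(f)\le g+1-k$.*

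**Proof of Th. 2.** The upper bound is the local Harnack inequality. For the lower bound, take $f$ to be a Weierstrass polynomial transversal to $x=0$, and put $\Delta=\Delta(f)\ge2g$. Fix an integer $N\ge10$. We show that there is $m_0(N)$ such that
$$v(f)\ge\tfrac12\Delta-O(\Delta/N)\qquad\text{for }m\ge m_0(N),\tag{6}$$
where all implied constants are absolute. This suffices, because Theorem 1 gives $v(f)\ge g-m_0(N)^2$ for smaller $m$. Since all contacts are at least $1$, we have $m^2\le2\Delta$ for $m\ge2$.

*Roots with very large contact.* Put $c(\varphi)=\sum_{\psi\ne\varphi}\kappa(\varphi,\psi)$, and let $s_j$ be the number of roots with $c(\varphi)>2^jm$. Then $\sum_{j\ge0}2^jms_j\le2\Delta$. Choose $0\le j<N$ with $2^jms_j\le2\Delta/N$. Write $f=f'f''$, where $f'$ has these $s_j$ roots. Both factors lie in $\mathbb R\{x\}[y]$, since $c$ is Galois invariant.

Let $\varphi$ be a root of $f'$, and let $\psi^*$ be a root of $f''$ having maximal contact with it. By the ultrametric inequality, the sum of the contacts of $\varphi$ with the roots of $f''$ is at most $c(\psi^*)\le2^jm$. Hence
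$$\Delta(f')+\Delta(f'')\ge\Delta-4\Delta/N.$$
Since $s_j^2\le2\Delta/N$, Theorem 1 gives $v(f')\ge\frac12\Delta(f')-2\Delta/N$. By (B), it remains to prove
$$v(f'')\ge\tfrac12\Delta(f'')-O(\Delta/N).\tag{7}$$
From now on all roots are roots of $f''$. They satisfy $c(\varphi)\le2^Nm$. Sums of contacts are taken over ordered pairs of distinct roots.

*Two thresholds.* Define constants depending only on $N$ by
$$R_0=1,\qquad K_i=2^{N+1}R_i,\qquad C_i=N^2K_i^{K_i^2+3},\qquad R_{i+1}=N^2C_i.$$
Let $m_0(N)=2^NR_N$ and $u_i=\lfloor m/R_i\rfloor$. The intervals $(Nu_{i+1},Nu_i]$, for $0\le i<N$, are disjoint. So for one of them, say $(H,L]$, we have
$$\sum_{H<\kappa\le L}\kappa\le\Delta/N.\tag{8}$$
For this $i$ write $u=u_i$, $K=K_i$ and $C=C_i$. The definitions give
$$L=Nu,\qquad 1\le H<u,\qquad 2^Nm\le Ku,\qquad CH\le m/N,\qquad 2^NC\le m/N.\tag{9}$$
Let $S$ and $\mathbf m$ be given by Lemma 3 for $f''$ and $H$. Then $|\mathbf m|^2\le\Delta+mH\le3\Delta$. By (8),
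$$\Delta(f'')\le|\mathbf m|^2+\sum_{\kappa>L}\kappa+\Delta/N.\tag{10}$$

*Splitting into close curves.* The relation $\kappa>L$ divides the roots into classes. By (9), each class has at most $K$ elements. The Galois group over the fraction field of $\mathbb R\{x\}$ permutes the classes. Choose one class $A=\{\varphi_1,\dots,\varphi_M\}$ in each orbit.

Let $\chi$ be the common part of the $\varphi_a$, formed by their terms of exponent at most $L$. The extension generated by $\chi$ is the fraction field of a ring $\mathbb K\{\tau\}$, with $\mathbb K=\mathbb R$ or $\mathbb C$ and $x=\pm\tau^d$. An automorphism fixes $\chi$ if and only if it preserves $A$. So the degree of the extension is the size of the orbit of $A$, and
$$\prod_a\big(W-(\varphi_a-\chi)/x^L\big)$$
is a Weierstrass polynomial in $W$ over $\mathbb K\{\tau\}$. Deform it by Lemma 1 to $\prod_a(W-W_a(\tau))$. Let $G_{A,a}\in\mathbb R\{x\}[y]$ be the norm of $y-\chi-x^LW_a$.

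The product of all the $G_{A,a}$ is the germ at $0$ of a deformation of $f''$, so by (A) we may use it in place of $f''$. Its roots differ from those of $f''$ in order at least $L>H$. By (2), it still has multiplicities $\mathbf m$ on $S$. Corresponding roots of $G_{A,a}$ and $G_{A,b}$ differ in order at least $\kappa(\varphi_a,\varphi_b)-1$.

For $\kappa=\kappa(\varphi_a,\varphi_b)$ put $k_{ab}=u(\lfloor\kappa/u\rfloor-1)$. These integers satisfy the ultrametric inequality, and (9) gives
$$(1-2/N)\kappa\le k_{ab}\le\kappa-1-H,\qquad 1\le k_{ab}/u\le K.\tag{11}$$
Call $T=(M,(k_{ab}))$ the *type* of $A$, and write $M_T$ and $k^T_{ab}$ for its entries. There are at most $K^{K^2+1}$ types, so $N^2\sum_TM_T^2\le C$. Let $G_{T,a}$ be the product of the $G_{A,a}$ over the chosen classes of type $T$.

By (2) and (11), the quotient of corresponding linear factors of $G_{T,a}$ and $G_{T,b}$ differs from $1$ by an element of value at least $k^T_{ab}\operatorname{ord}_Ex>0$. The same then holds for $G_{T,a}/G_{T,b}$. Consequently the $G_{T,a}$ of one type have the same multiplicities $n_T$ on $S$, and they satisfy (3). We also have $\sum_TM_Tn_T=\mathbf m$. Finally, $n_{T,0}$ is the degree of $G_{T,a}$, which is the number of classes in the orbits of type $T$.

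*Counting the ovals.* Apply Proposition 2 to each type in turn, with $w_T=\lfloor n_T/N^2\rfloor$. We obtain a reduced germ $f^*\in I(\nu)$, where $\nu=(N-1)^2\sum_TM_Tw_T$, such that
$$v(f'')\ge v(f^*)+\sum_TN(N-1)w_{T,0}\sum_{a<b}k^T_{ab}-\frac2N\sum_TM_T^2|n_T|^2 .$$

The sum in the last term is at most $|\mathbf m|^2\le3\Delta$, since the vectors $n_T$ have non-negative coordinates.

For the middle term we use $N(N-1)w_{T,0}\ge(1-1/N)n_{T,0}-N^2$ and $k^T_{ab}\le2^Nm$. By (11) and (9), this term is at least
$$\tfrac12(1-3/N)\sum_{\kappa>L}\kappa-2^NmC\ \ge\ \tfrac12\sum_{\kappa>L}\kappa-O(\Delta/N).$$

For the first term we have $N\lfloor\nu_p/N\rfloor\ge(1-2/N)m_p-2C$ at each $p\in S$. It follows that
$$N^2\lfloor\nu_p/N\rfloor^2\ge(1-4/N)m_p^2-4Cm_p.$$
By Lemma 3 and (9), $C\sum m_p\le2CmH\le2m^2/N$. Proposition 1 therefore gives
$$v(f^*)\ge\tfrac12|\mathbf m|^2-O(\Delta/N).$$
These three estimates and (10) prove (7), and hence (6). ∎

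**Proof of Th. 3.** Here $m=4k$. By the curve selection lemma in a versal deformation, there is a smoothing $f_t$, analytic in $t$, with $v(f)$ ovals for small $t>0$. Let $F$ be its Milnor fibre, taken over a small disc $|x|\le\rho$.

Its $2k$ boundary circles are exchanged in pairs by conjugation. As in Klein's proof of Harnack's inequality, we pass to the quotient by conjugation and fill all boundary circles with discs. We get a closed connected surface $\Sigma$ of Euler characteristic $2-D$, where $D=g+1-v(f)$. Suppose that $D<k$.

*Rescaling.* The tangent cone of $f$ is $\Phi=\prod q_j^2$, where $q_j=(y-jx)^2+x^2$. Any three of the forms $q_j$ are linearly independent.

By the implicit function theorem, after a real translation analytic in $t$, the homogeneous part of degree $m-1$ of $f_t$ is orthogonal to $\Phi_x$ and $\Phi_y$, for a fixed scalar product. For $l<m$, divide by $m-l$ the order in $t$ of the part of degree $l$. Let $s$ be the least of these quotients. It is positive and finite, and we may assume that it is an integer. Then
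$$\Phi_0(\xi,\eta)=\lim_{t\to0}t^{-sm}f_t(t^s\xi,t^s\eta)$$
is a real polynomial with leading form $\Phi$, and $\Phi_0\neq\Phi$. By the orthogonality condition, it is not a real translate of $\Phi$.

*The limit consists of double conics.* Let $R$ be large and general. Over the annulus $Rt^s\le|x|\le\rho$, the part $T_j$ of $F$ where $|y/x-\lambda_j|<1/3$ is a double cover. Let $d_j(x,t)$ be the squared difference of its two sheets, and let $b_j$ be the number of zeros of $d_j$ in the annulus. These zeros are simple, because $F$ is smooth.

On $|x|=\rho$ the function $d_j$ has winding number $n_j$, which is odd. So $T_j$ is connected, has at most three boundary circles, and has Euler characteristic $-b_j$. Its genus is thus at least $(b_j-1)/2$. It is disjoint from its conjugate, so it embeds in $\Sigma$. Hence $b_j\le D+1\le k$.

Let $\alpha_j$ be the order in $t$ of $d_j(t^s\xi,t)$. As $R$ is general, the leading coefficient has no zero on $|\xi|=R$. The mean of $\log|d_j|$ on a circle, as a function of the logarithm of the radius, has slopes between $n_j-k$ and $n_j$. It is $O(1)$ on the outer circle and $\alpha_j\log t+O(1)$ on the inner one. Therefore
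$$s(n_j-k)\le\alpha_j\le sn_j.$$
So the $\alpha_j$ are pairwise distinct and larger than $2s$. The second property says that the two sheets of each $T_j$ coincide in the rescaled limit. Thus $\Phi_0=\Psi^2$, where $\Psi$ is reduced with leading form $\prod q_j$.

Near a general point of $\Psi=0$ there are exactly two sheets of the rescaled curve. Their squared difference is holomorphic in the point and in $t$, so its order in $t$ is the same along a whole irreducible component. In the directions $\lambda_j$ and $\bar\lambda_j$ this order is $\alpha_j-2s$. Hence no component has asymptotic directions with two different indices, and
$$\Psi=Q_1\cdots Q_k,$$
where $Q_j$ is real with leading form $q_j$.

Each $Q_j$ is a smooth conic, or a pair of conjugate lines whose only real point is their vertex. No two of them meet at infinity, and no three lie in a pencil. They are not all line pairs with the same vertex, since $\Phi_0$ is not a translate of $\Phi$.

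*A graph on $\Sigma$.* In the rescaled plane choose small disjoint Milnor balls $B_p$ at the singular points of $\Psi=0$, symmetrically under conjugation. We may assume that they lie over $|\xi|<R$. For small $t$, the complement of these balls in $F$ has one piece along each irreducible component of $\Psi=0$. Such a piece is connected, because each of its components follows the whole irreducible component and so meets the connected surface $T_j$, or its conjugate, that belongs to a chosen asymptotic direction. Let $V_j\subset\Sigma$ be the connected image of the pieces along $Q_j$.

We say that a component of $F\cap B_p$ *touches* a branch of $\Psi$ at $p$ if one of its boundary circles runs along that branch. Every component touches a branch, and every branch is touched by one or two components. Moreover:

$(*)$ *Any two components of $F\cap B_p$ touch a common branch.*

Otherwise their boundaries would be positive cables of disjoint sets of branches and would have positive linking number. This is impossible, as they bound disjoint surfaces in $B_p$.

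It follows from $(*)$ that every branch at $p$ is touched by a component that also touches another branch. It also follows that the number $l_p$ of components satisfies $\binom{l_p}2\le2k$, so that $l_p\le2\sqrt k+1$.

The adjacency graph of the $V_j$ and the images of these local components embeds in $\Sigma$. Contract each local component into one adjacent $V_j$, and delete loops and repeated edges. We get a simple graph on $\{1,\dots,k\}$ embedded in $\Sigma$. By the preceding paragraph, an intersection point of $Q_j$ with another conic lies on a neighbour of $j$ in this graph, unless it is the vertex of $Q_j$.

The graph has at most $3(k-2+D)<6k$ edges. So at least $3k/4$ indices $j$ have at most $47$ neighbours. For such a $j$, all the other conics together meet $Q_j$ in at most $188$ points apart from its vertex.

If this $Q_j$ were smooth, the other conics would cut on it $k-1$ divisors of degree $4$. These are distinct, since no three conics lie in a pencil. But $\binom{191}4<k-1$. So all these $Q_j$ are line pairs.

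Fix one of them, with vertex $p$. A line pair with a different vertex meets it in four distinct points. These are determined by the two that lie on one of its lines, and they determine a pencil. So there are at most $\binom{188}2<18000$ such line pairs. The set $A$ of indices of the line pairs with vertex $p$ therefore satisfies
$$|A|\ge3k/4-18000.$$

*Handles.* Choose an index $j_0\notin A$. The conic $Q_{j_0}$ either misses $p$ or is smooth at $p$ with a real tangent. So every line of every $Q_j$, $j\in A$, meets $Q_{j_0}$ at a point other than $p$. By $(*)$, all these $V_j$ are connected to $V_{j_0}$ outside the image of $F\cap B_p$.

Cut $\Sigma$ along the images of the circles of $F\cap\partial B_p$ that run along these lines. They form at least $|A|$ disjoint two-sided curves. Each component of the result contains $V_{j_0}$ or the image of a component of $F\cap B_p$, so there are at most $l_p+1$ components. Comparing Euler characteristics, we find
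$$D\ge2(|A|-l_p)\ge2\big(3k/4-18001-2\sqrt k\big)>k.$$
This contradicts the assumption $D<k$. ∎

**Remark.** The Harnack inequality can be refined by filling the holes of the Milnor fibre and counting all real components of the closed surface [K-R-S]. The singularities of Theorem 3 have no real branches, so for them these components are just the ovals. The refined bound is therefore also missed by an arbitrarily large amount.

**Problem.** We have determined the leading term of $v(f)$, but not its exact value. By Theorems 1 and 3, the largest defect among singularities of multiplicity at most $m$ grows at least linearly and at most quadratically in $m$. What is its order of growth? The constant $C(\varepsilon)$ given by our proof grows very fast, and we do not know whether the defect is $O(g^{1-c})$ for some $c>0$. Nor do we know whether the refined bound is always attained when all the branches are real.
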